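\documentclass[11pt,a4paper]{article}
\usepackage{mathrsfs}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\msm}{\mathscr{M}}
\newcommand{\msp}{\mathscr{P}}
\newcommand{\mst}{\mathscr{T}}
\newcommand{\msz}{\mathscr{Z}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\vr}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\uc}{\underline{c}}

\title{A short proof of localized concentration\\
for nonlinear Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

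\begin{document}
\maketitle

\begin{abstract}
Ding and Xu proved that the massive Dirac equation
\[
-i\vr\al\cdot\nabla w+a\bt w+V(x)w=g(|w|)w\,,
\]
with a super-linear or an asymptotically linear self-coupling, has
solutions which concentrate in any given potential well as $\vr\to0$.
We prove this by the direct method. A convex integral is minimized over
the non-negative potentials that are small outside the well and create a
zero mode of the linear Dirac operator. A multiple of a zero mode of the
minimizer is the required solution. The proof uses no linking or
reduction argument, no Palais--Smale or Cerami sequences, and no existence
theory for the limit equation. It treats both kinds of nonlinearity at
once, under weaker hypotheses.
\end{abstract}

\section{Introduction and main result}

After a change of notation, standing waves of the nonlinear Dirac equation
in an external field are described by
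\begin{equation}\label{D}
-i\vr\al\cdot\nabla w+a\bt w+V(x)w=g(|w|)w\,,\qquad w\in H^1(\R^3,\C^4)\,.
\end{equation}
The parameter $\vr>0$ stands for Planck's constant, $a>0$ is proportional
to the mass, $\al\cdot\nabla=\sum_{k=1}^3\al_k\partial_k$, and, in terms
of the $2\times2$ Pauli matrices $\sigma_k$,
\[
\bt=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\al_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix}.
\]
The first concentration results for such equations as $\vr\to0$
\cite{Ding,DLR,DL} required global conditions on the potentials. Ding and
Xu \cite{DX} showed that a local well of $V$ is enough. Our purpose is to
give a short and self-contained proof of their theorems.

Write $G(s)=\int_0^sg(t)t\,dt$ and $\widehat G(s)=\frac12g(s)s^2-G(s)$.
The hypotheses of \cite{DX} in the super-linear case are:
\begin{itemize}
\item[$(V_1)$] {\it $|V|_\infty<a$, and $V$ is locally H\"older continuous};
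\item[$(g_1)$] {\it $g\in C[0,\infty)\cap C^1(0,\infty)$, $g(0)=0$ and $g'>0$};
\item[$(g_2)$] {\it $g(s)\le c_1(1+s^{p-2})$ and $0<\theta G(s)\le g(s)s^2$
for $s>0$, with constants $c_1>0$, $p\in(2,3)$ and $\theta>2$};
\item[$(g_3)$] {\it $g'(s)s+g(s)$ is nondecreasing in $s$}.
\end{itemize}

\begin{Thm}\label{T1}
Let $(V_1)$ and $(g_1)$--$(g_3)$ hold, and let $\Lam\subset\R^3$ be a
bounded domain with
\begin{equation}\label{well}
\uc:=\min_\Lam V<\min_{\partial\Lam}V\,.
\end{equation}
Then, for every sufficiently small $\vr>0$:
\begin{itemize}
\item[$(i)$] equation \eqref{D} has a nontrivial solution $w_\vr$, which
lies in $W^{1,q}(\R^3,\C^4)$ for all $q\in[2,\infty)$;
\item[$(ii)$] $|w_\vr|$ attains its maximum over $\R^3$ at a point
$x_\vr\in\Lam$, $V(x_\vr)\to\uc$ as $\vr\to0$, and, with $C,c>0$
independent of $\vr$,
\[
|w_\vr(x)|\le C\exp\Big(-\frac c\vr|x-x_\vr|\Big);
\]
\item[$(iii)$] every sequence $\vr\to0$ has a subsequence along which
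$v_\vr(x)=w_\vr(\vr x+x_\vr)$ converges in $H^1$ to a least energy
solution of
\begin{equation}\label{limit}
-i\al\cdot\nabla v+a\bt v+\uc\,v=g(|v|)v\,.
\end{equation}
\end{itemize}
\end{Thm}

In the asymptotically linear case one assumes, instead of $(g_2)$,
\begin{itemize}
\item[$(g_2')$] {\it $\widehat G>0$ on $(0,\infty)$ and, as $s\to\infty$,
$\widehat G(s)\to\infty$ and $g(s)$ has a finite limit $b>a+|V|_\infty$}.
\end{itemize}

\begin{Thm}\label{T2}
Theorem \ref{T1} remains true with $(g_2')$ in place of $(g_2)$.
\end{Thm}

\begin{Cor}\label{C}
Let $V$ and $g$ be as in either theorem, and let $\Lam_1,\dots,\Lam_k$ be
disjoint bounded domains with $\min_{\Lam_j}V<\min_{\partial\Lam_j}V$.
For small $\vr$, equation \eqref{D} has $k$ distinct solutions, of which
the $j$-th satisfies $(i)$--$(iii)$ with $\Lam=\Lam_j$.
\end{Cor}

We have made two conventions of \cite{DX} explicit. The continuity of $g$
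at $0$ is used there in condition $(f_1)$. The convergence in $(iii)$ is
along subsequences, which is the sense in which it is proved there (Steps
3 and 4 of \cite[Lemma 4.1]{DX}).

\begin{Rem}\label{weak}
Besides \eqref{well}, our proof needs only that $V$ is continuous with
$|V|_\infty<a$, and that
\begin{itemize}
\item[$(g_0)$] {\it $g$ is continuous and strictly increasing on
$[0,\infty)$, with $g(0)=0$; $g(s)\le c_1(1+s^{p-2})$ for some
$p\in(2,3)$; and, as $s\to\infty$, $\widehat G(s)\to\infty$ and
$g(s)\to b\in(a+\uc,\infty]$}.
\end{itemize}
Clearly $(g_1)$ and $(g_2')$ imply $(g_0)$. So do $(g_1)$ and $(g_2)$: they
give $G(s)\ge G(1)s^\theta$ for $s\ge1$, whence $b=\infty$ and
$\widehat G\ge(\frac\theta2-1)G\to\infty$. Thus differentiability,
$(g_3)$ and the Ambrosetti--Rabinowitz condition are all dispensable.
\end{Rem}

We translate the origin so that $0\in\Lam$ and $V(0)=\uc$, and put
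\[
H_0=-i\al\cdot\nabla+a\bt\,,\qquad A_\vr=H_0+V(\vr x)\,,\qquad
\Lam_\vr=\{x:\vr x\in\Lam\}\,.
\]
In particular $A_0=H_0+\uc$. For $u(x)=w(\vr x)$, equation \eqref{D} can
be written as the pair
\begin{equation}\label{pair}
A_\vr u=Pu\,,\qquad P=g(|u|)\,.
\end{equation}
We take the scalar function $P$ as the unknown. The energy of a solution
is $\int\widehat G(|u|)=\int Q(P)$, and $Q=\widehat G\circ g^{-1}$ is
non-negative and convex. We minimize $\int Q(P)$ over those $P\ge0$ for
which the first, linear, equation in \eqref{pair} has a nonzero solution,
and which stay below a fixed constant outside $\Lam_\vr$. The second
equation then appears as the optimality condition.

For the Schr\"odinger equation, the study of concentration goes back to
Floer and Weinstein \cite{FW}, and local wells were treated by del Pino and
Felmer \cite{DF} by penalizing the nonlinearity. The energy functional of
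\eqref{D} is strongly indefinite, and in \cite{DX} penalization is
combined with several further tools: $L^q$ bounds for the spectral
projections, the Cerami condition, a reduction to the positive spectral
subspace, mountain-pass and Nehari descriptions of the critical level,
known results on \eqref{limit}, and concentration-compactness. Later work
on higher-energy states, on other critical points of $V$ and on critical
growth \cite{WZ,BX,CG} also starts from a penalized indefinite functional.
None of the tools just listed is needed below.

The ideas we use have the following sources. The bound on $P$ outside
$\Lam_\vr$ is a form of the penalization of \cite{DF}, and the plan of
removing it by an energy comparison follows \cite{DF,DX}. Optimizing a
potential under a spectral constraint goes back to Keller \cite{Keller}.
The work closest to ours in method is that of Dolbeault, Gontier,
Pizzichillo and Van Den Bosch \cite{DGPV}. They solve Keller's problem for
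the free Dirac operator by concentration-compactness, and so obtain a
solution of the autonomous equation with a pure power. Like them, we use
the Birman--Schwinger operator and the monotonicity of the resolvent in
the gap. The passage from $G$ to $Q$ is a Legendre transform in the
variable $|u|^2/2$, in the spirit of the dual method of Clarke and Ekeland
\cite{CE}, and the exponential weights are those of Combes and Thomas
\cite{CT}. No result of these papers is assumed; we quote only textbook
facts.

Section \ref{S2} sets up the minimization problem and proves two linear
lemmas. In Section \ref{S3} we compare the problem with the limit equation
and solve it. Section \ref{S4} establishes concentration and completes the
proofs.

\section{The variational framework}\label{S2}

From now on we assume only the hypotheses of Remark \ref{weak}. We write
$|\cdot|_q$ for the norm of $L^q(\R^3)$, $(\cdot,\cdot)_2$ for the inner
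product of $L^2$, and $|S|$, $\chi_S$ for the measure and the
characteristic function of a set $S$. Constants $C$ do not depend on
$\vr$. Fix
\[
\ka=\frac{a-|V|_\infty}3\in(0,b)\,,\qquad \xi=g^{-1}(\ka)\,,\qquad
\ga=\frac p{p-2}>3\,,
\]
and define $r\in(2,6)$ by $1/\ga+1/r=1/2$.

The operator $H_0$ is self-adjoint in $L^2$ with domain $H^1$, its
spectrum is $\R\setminus(-a,a)$, and $H_0^2=a^2-\Delta$. We give $H^1$ the
norm
\[
\|u\|:=|H_0u|_2=\big(|\nabla u|_2^2+a^2|u|_2^2\big)^{1/2}\ge a|u|_2\,.
\]
For $1<q<\infty$ the operator $(a^2-\Delta)^{-1}$ is bounded from $L^q$ to
$W^{2,q}$ \cite[Chapter V, Theorem 3]{Stein}. As
$H_0^{-1}=H_0(a^2-\Delta)^{-1}$, this gives
\begin{equation}\label{CZ}
\|u\|_{W^{1,q}}\le C_q|H_0u|_q\qquad\text{if }u\in H^1\text{ and }H_0u\in L^q .
\end{equation}
The letter $A$ will denote any operator $H_0+U(x)$ with $U$ real and
$|U|_\infty\le|V|_\infty$. It is self-adjoint on $H^1$ and
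$|Au|_2\ge\frac{3\ka}a\|u\|$. Hence $A^{-1}:L^2\to H^1$ exists, with norm
at most $a/(3\ka)$.

Define
\[
Q(t)=\frac12\int_0^t\big(g^{-1}(\tau)\big)^2\,d\tau\quad\text{for }0\le t<b\,,
\qquad Q(t)=\infty\quad\text{for }t\ge b\,.
\]
Integrating $\rho$ over $\{(\rho,\tau):\rho>0,\ g(\rho)<\tau<g(s)\}$ in the
two possible orders, we get
\begin{equation}\label{QG}
Q(g(s))=\widehat G(s)\,.
\end{equation}
So $Q(t)\to\infty$ as $t\uparrow b$, and $Q:[0,\infty)\to[0,\infty]$ is
continuous, nondecreasing, convex, and zero only at $0$. If $\ka\le t<b$,
then $s=g^{-1}(t/2)$ is bounded away from $0$, so that $t\le Cs^{p-2}$,
while $Q(t)\ge ts^2/4$. Therefore $t^\ga\le CQ(t)$ for all $t\ge\ka$.

For measurable $P:\R^3\to[0,\infty)$ put
\[
\ce(P)=\int Q(P)\,,\qquad S_P=\{x:P(x)>\ka\}\,,
\]
and let $\msp=\{P:\ce(P)<\infty\}$. The last inequality and H\"older's
inequality give
\begin{equation}\label{holder}
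\ka^\ga|S_P|\le\int_{S_P}P^\ga\le C\ce(P)\,,\qquad
|Pu|_{L^2(S_P)}\le C\ce(P)^{1/\ga}|u|_{L^r(S_P)}\,.
\end{equation}
In particular, $Pu\in L^2$ when $P\in\msp$ and $u\in H^1$.

\begin{Rem}\label{limits}
Suppose that $\ce(P_n)$ and $\|u_n\|$ are bounded. By \eqref{holder} and
Rellich's theorem, along a subsequence, $P_n\rightharpoonup P\ge0$ in
$L^\ga_{loc}$, and $u_n\to u$ weakly in $H^1$ and strongly in $L^r_{loc}$.
Then $P_nu_n\to Pu$ in the sense of distributions, and
\begin{equation}\label{lsc}
\int_{B_R}Q(P)\le\liminf_{n\to\infty}\int_{B_R}Q(P_n)\qquad\text{for all }R>0\,,
\end{equation}
because this integral is convex and, by Fatou's lemma, strongly lower
semicontinuous on $L^\ga(B_R)$. In particular
$\ce(P)\le\liminf\ce(P_n)$.
\end{Rem}

Let $\msz(A)$ be the set of all $P\in\msp$ such that $Au=Pu$ for some
$u\in H^1\setminus\{0\}$; we call $u$ a \emph{zero mode} of $P$. The
problem to be solved is
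\begin{equation}\label{min}
c_\vr=\inf_{P\in\msm_\vr}\ce(P)\,,\qquad
\msm_\vr=\{P\in\msz(A_\vr):P\le\ka\text{ a.e. outside }\Lam_\vr\}\,,
\end{equation}
where $\inf\emptyset=\infty$. Our first lemma says that a zero mode is
controlled by its values on $S_P$.

\begin{Lem}\label{gap}
Let $P\in\msp$ and $u\in H^1$ satisfy $Au=Pu$. If $\va$ is a bounded real
Lipschitz function with $|\nabla\va|\le\ka$, for instance $\va=0$, then
\[
\|e^\va u\|\le\frac a\ka\,|Pe^\va u|_{L^2(S_P)}\,.
\]
\end{Lem}

\begin{proof}
The function $z=e^\va u\in H^1$ satisfies
\begin{equation}\label{conj}
H_0z=(P-U)z-i(\al\cdot\nabla\va)z\,,
\end{equation}
and $|(\al\cdot\nabla\va)z|=|\nabla\va||z|$. Since $|V|_\infty+2\ka=a-\ka$,
\[
\|z\|\le(a-\ka)|z|_2+|Pz|_{L^2(S_P)}
\le\Big(1-\frac\ka a\Big)\|z\|+|Pz|_{L^2(S_P)}\,.\qedhere
\]
\end{proof}

The second lemma, a form of the Birman--Schwinger principle, supplies all
our competitors in \eqref{min}. For $P\in\msp$ and $u\in H^1$ set
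\[
D_A(P,u)=(A^{-1}Pu-u,\,Pu)_2\in\R\,.
\]

\begin{Lem}\label{BS}
If $D_A(P,u)>0$, there is $P'\in\msz(A)$ with $P'\le P$ and
$\ce(P')<\ce(P)$.
\end{Lem}

\begin{proof}
Let $P_n=\min\{P,n\}\chi_{B_n}$. Since $P_nu\to Pu$ in $L^2$, we can fix
$n$ with $D_A(P_n,u)>0$. The operator $T=\sqrt{P_n}\,A^{-1}\sqrt{P_n}$ is
self-adjoint in $L^2$, and compact by Rellich's theorem. For
$f=\sqrt{P_n}\,u$ we have $(Tf,f)_2-|f|_2^2=D_A(P_n,u)>0$. Hence
$T\psi=\lm\psi$ for some $\lm>1$ and $\psi\ne0$. The function
$z=A^{-1}\sqrt{P_n}\,\psi\in H^1$ satisfies $\sqrt{P_n}\,z=\lm\psi$, so
$z\ne0$ and $Az=\lm^{-1}P_nz$. Take $P'=P_n/\lm$. By convexity
$\ce(P')\le\ce(P)/\lm$, and $\ce(P)>0$ because $P\neq0$.
\end{proof}

To verify the hypothesis of this lemma we shall use an identity. If
$Au=Pu$, and $P$ and $P+th$ belong to $\msp$ for some $t>0$, then
$A^{-1}(P+th)u-u=tA^{-1}hu$. Since $A^{-1}$ is symmetric, it follows that
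\begin{equation}\label{pert}
D_A(P+th,u)=t\int h|u|^2+t^2(A^{-1}hu,hu)_2\,.
\end{equation}

\section{Some auxiliary results}\label{S3}

\subsection{The limit equation}

Put $\ell=\limsup_{\vr\to0}c_\vr$.

\begin{Lem}\label{level}
The number $\ell$ is finite. If $\uc\le\mu\le|V|_\infty$ and
$P\in\msz(H_0+\mu)$, then $\ce(P)\ge\ell$, with strict inequality when
$\mu>\uc$.
\end{Lem}

\begin{proof}
We first show that, for $P\in\msp$ and $u\in H^1$,
\begin{equation}\label{test}
D_{A_0}(P,u)>0\quad\Longrightarrow\quad\ell\le\ce(P)\,.
\end{equation}
As $\vr\to0$, dominated convergence shows that $\chi_{\Lam_\vr}Pu\to Pu$ in
$L^2$, and that the uniformly bounded operators
$A_\vr^{-1}-A_0^{-1}=A_\vr^{-1}(\uc-V(\vr x))A_0^{-1}$ tend strongly to
$0$. Thus $D_{A_\vr}(\chi_{\Lam_\vr}P,u)>0$ for small $\vr$. Lemma
\ref{BS} then gives an element of $\msm_\vr$ lying below $P$, and
\eqref{test} follows.

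Fix $t\in(a+\uc,b)$. The spectrum of $A_0^{-1}$ contains $1/(a+\uc)>1/t$,
so some $u\in C_c^\infty$ satisfies $t(A_0^{-1}u,u)_2>|u|_2^2$. Applying
\eqref{test} to $P=t\chi_{\operatorname{supp}u}$, we get $\ell<\infty$.

Let $\mu=\uc$, and let $u$ be a zero mode of $P\in\msz(A_0)$. Since $P<b$
a.e., there is a set $K$ with $0<|K|<\infty$ such that $u\ne0$ on $K$ and
$\sup_KP<b$. As $t\downarrow0$ we have $\ce(P+t\chi_K)\to\ce(P)$, and
$D_{A_0}(P+t\chi_K,u)>0$ for small $t$ by \eqref{pert}. So \eqref{test}
gives $\ell\le\ce(P)$.

Finally let $\mu>\uc$, let $u$ be a zero mode of $P\in\msz(H_0+\mu)$, and
put $f=Pu=(H_0+\mu)u\ne0$. By the spectral theorem,
\[
D_{A_0}(P,u)=\big((H_0+\uc)^{-1}f-(H_0+\mu)^{-1}f,\,f\big)_2>0\,,
\]
because
$\frac1{\lm+\uc}-\frac1{\lm+\mu}=\frac{\mu-\uc}{(\lm+\uc)(\lm+\mu)}>0$ for
$|\lm|\ge a$. Lemma \ref{BS} and the previous case give $P'\in\msz(A_0)$
with $\ell\le\ce(P')<\ce(P)$.
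\end{proof}

As in \cite{DX}, a \emph{least energy solution} of \eqref{limit} is one
that minimizes
\[
\mst(v)=\frac12\langle A_0v,v\rangle_{H^{-1/2},H^{1/2}}-\int G(|v|)
\]
among all nonzero weak solutions $v\in H^{1/2}(\R^3,\C^4)$.

\begin{Lem}\label{energy}
Every nonzero weak solution $v\in H^{1/2}$ of \eqref{limit} satisfies
$\mst(v)=\ce(g(|v|))\ge\ell$.
\end{Lem}

\begin{proof}
Put $P=g(|v|)$. Testing the equation with $v$ and using \eqref{QG}, we get
$\mst(v)=\int\widehat G(|v|)=\ce(P)$; in particular $P\in\msp$. By Lemma
\ref{level} it remains to check that $v\in H^1$. Since $r<6$,
\eqref{holder} and interpolation give
$|P\psi|_2\le\eta\|\psi\|+C_\eta|\psi|_2$ for all $\eta>0$ and
$\psi\in H^1$. By the Kato--Rellich theorem \cite[Theorem X.12]{RS},
$A_0-P$ is self-adjoint with domain $H^1$. The equation says that
$v\in L^2$ is orthogonal to its range, so $v$ belongs to its kernel.
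\end{proof}

\subsection{The constrained problem}

From now on $\vr$ is so small that $c_\vr\le\ell+1$. Set
\[
g_\vr(x,s)=\begin{cases}g(s)&\text{if }x\in\Lam_\vr\,,\\
\min\{g(s),\ka\}&\text{if }x\notin\Lam_\vr\,.\end{cases}
\]

\begin{Lem}\label{exist}
There is $u_\vr\in H^1\setminus\{0\}$ such that, with
$P_\vr:=g_\vr(x,|u_\vr|)$,
\[
A_\vr u_\vr=P_\vr u_\vr\qquad\text{and}\qquad\ce(P_\vr)=c_\vr\,.
\]
\end{Lem}

\begin{proof}
{\it Step 1. The infimum \eqref{min} is attained.}
Take a minimizing sequence $P_n$ with zero modes $u_n$, $\|u_n\|=1$, and
pass to limits $P$ and $u$ as in Remark \ref{limits}. Then $A_\vr u=Pu$,
$\ce(P)\le c_\vr$, and $P\le\ka$ a.e.\ outside $\Lam_\vr$. Lemma \ref{gap}
and \eqref{holder} give $1\le C|u_n|_{L^r(\Lam_\vr)}$. As $\Lam_\vr$ is
bounded, $u\not\equiv0$ on $\Lam_\vr$. Thus $P\in\msm_\vr$ is a minimizer.
Moreover $P\ne0$ since $A_\vr$ is injective, so $c_\vr>0$.

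{\it Step 2. Normalization of the zero mode.}
By \eqref{QG},
\[
\chi_{\Lam_\vr}\widehat G(\tau|u|)\le Q\big(g_\vr(x,\tau|u|)\big)
\le C\big(|\tau u|^2+|\tau u|^p\big)\qquad\text{for }\tau\ge0\,.
\]
So $\tau\mapsto\ce(g_\vr(x,\tau|u|))$ is continuous and vanishes at $0$,
and by Fatou's lemma it tends to $\infty$ with $\tau$. Hence it takes the
value $c_\vr$ at some $\tau>0$. Put $u_\vr=\tau u$. Then
$A_\vr u_\vr=Pu_\vr$ and $\ce(P_\vr)=c_\vr=\ce(P)$.

{\it Step 3. $P=P_\vr$ a.e.}
For $s\ge0$ the function $t\mapsto\frac12ts^2-Q(t)$ is strictly concave on
$[0,b)$. Its maximum point is $g(s)$, and its maximum point on $[0,\ka]$
is $\min\{g(s),\ka\}$. Consequently
\[
\tfrac12P_\vr|u_\vr|^2-Q(P_\vr)\ge\tfrac12P|u_\vr|^2-Q(P)\qquad\text{a.e.},
\]
with strict inequality where $h:=P_\vr-P$ is not zero. Suppose that
$h\ne0$ on a set of positive measure. Integration gives
$\int h|u_\vr|^2>0$, so by \eqref{pert} $D_{A_\vr}(P+th,u_\vr)>0$ for
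small $t\in(0,1)$. Here $\ce(P+th)\le c_\vr$ by convexity, and
$P+th\le\ka$ outside $\Lam_\vr$. Lemma \ref{BS} now yields
$P'\in\msm_\vr$ with $\ce(P')<c_\vr$, which is impossible.
\end{proof}

Note that
\begin{equation}\label{S}
S_\vr:=S_{P_\vr}=\{x\in\Lam_\vr:|u_\vr(x)|>\xi\}\,,
\end{equation}
and that $|S_\vr|>0$ by Lemma \ref{gap}.

\begin{Lem}\label{bound}
For each $q\in[2,\infty)$ the family $\{u_\vr\}$ is bounded in $W^{1,q}$.
In particular it is uniformly bounded and uniformly equicontinuous on
$\R^3$.
\end{Lem}

\begin{proof}
For $L>0$ let $K=\{x\in S_\vr:|u_\vr(x)|>L\}$. On $K$ we have
$Q(P_\vr)\ge\widehat G(L)$, so $|K|\le(\ell+1)/\widehat G(L)$. By Lemma
\ref{gap}, H\"older's inequality and \eqref{holder},
\begin{align*}
\frac\ka a\|u_\vr\|
&\le L\,|P_\vr|_{L^2(S_\vr)}
+|P_\vr|_{L^\ga(S_\vr)}\,|K|^{\frac13-\frac1\ga}\,|u_\vr|_6\\
&\le CL+C\,\widehat G(L)^{-(\frac13-\frac1\ga)}\|u_\vr\|\,,
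\end{align*}
with $C$ independent of $L$. Since $\ga>3$ and $\widehat G(L)\to\infty$, a
large fixed $L$ gives $\|u_\vr\|\le C$.

The equation implies $|H_0u_\vr|\le C(|u_\vr|+|u_\vr|^{p-1})$, and the
right-hand side is bounded in $L^{6/(p-1)}$, where $3<6/(p-1)<6$. By
\eqref{CZ} and Morrey's inequality, $|u_\vr|_\infty\le C$. Hence
$|H_0u_\vr|\le C|u_\vr|$ is bounded in every $L^q$ with $q\ge2$, and we
apply \eqref{CZ} and Morrey's inequality once more.
\end{proof}

\section{Proof of the main results}\label{S4}

Let $y_\vr$ be a maximum point of $|u_\vr|$ on the compact set
$\overline{\Lam_\vr}$, and put
\[
x_\vr=\vr y_\vr\,,\qquad v_\vr=u_\vr(\cdot+y_\vr)\,.
\]
As $S_\vr$ is not empty, $|v_\vr(0)|>\xi$.

\begin{Lem}\label{conc}
Every sequence $\vr\to0$ has a subsequence along which $x_\vr$ tends to a
point $x_0\in\Lam$ with $V(x_0)=\uc$, and $v_\vr$ tends locally uniformly
to a least energy solution $v\in H^1$ of \eqref{limit}. Moreover, there is
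$R_0>0$ such that, for all small $\vr$,
\begin{equation}\label{onebump}
\{x\in\R^3:|u_\vr(x)|>\xi\}\subset B_{R_0}(y_\vr)\subset\Lam_\vr\,.
\end{equation}
\end{Lem}

\begin{proof}
{\it Step 1. The limit profile.}
Let $\vr_n\to0$, and write $v_n=v_{\vr_n}$ and
$P_n=P_{\vr_n}(\cdot+y_{\vr_n})$. Along a subsequence,
$x_{\vr_n}\to x_0\in\overline\Lam$, and $P_n$, $v_n$ have limits $P$, $v$
as in Remark \ref{limits}. By Lemma \ref{bound}, $v_n\to v$ locally
uniformly, so $|v(0)|\ge\xi$. Passing to the limit in
\begin{equation}\label{vn}
H_0v_n=\big(P_n-V(\vr_nx+x_{\vr_n})\big)v_n\,,
\end{equation}
we obtain $(H_0+V(x_0))v=Pv$. Since $V(x_0)\ge\uc$ and $\ce(P)\le\ell$,
Lemma \ref{level} forces
\[
V(x_0)=\uc\qquad\text{and}\qquad\ce(P)=\ell\,.
\]
By \eqref{well}, $x_0$ lies in the open set $\Lam$. Hence, for each $R$,
\begin{equation}\label{inside}
B_R(y_{\vr_n})\subset\Lam_{\vr_n}\qquad\text{for large }n\,,
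\end{equation}
and then $P_n=g(|v_n|)$ on $B_R$. Therefore $P=g(|v|)$ and $v$ solves
\eqref{limit}. By Lemma \ref{energy}, $\mst(v)=\ell$ and $v$ has least
energy.

{\it Step 2. Proof of \eqref{onebump}.}
Suppose that no $R_0$ gives the first inclusion for all small $\vr$. Then
there are $\vr_n\to0$ and points $z_n$ with $|z_n|\to\infty$ and
$|v_n(z_n)|>\xi$. Pass to a subsequence as in Step 1. By equicontinuity
there is $\rho>0$ such that $|v_n|\ge\xi/2$ on $B_\rho(z_n)$ for all $n$.
As $g(\xi/2)<\ka$, we have $P_n\ge g(\xi/2)$ on this ball. For fixed $R$
and large $n$ it follows that
\[
c_{\vr_n}\ge\int_{B_R}Q(P_n)+|B_\rho|\,\widehat G(\xi/2)\,.
\]
Letting $n\to\infty$ and then $R\to\infty$, we deduce from \eqref{lsc}
that $\ell\ge\ell+|B_\rho|\widehat G(\xi/2)$, a contradiction. The second
inclusion holds for small $\vr$ because every sequence $\vr\to0$ has a
subsequence satisfying \eqref{inside}.
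\end{proof}

\begin{Lem}\label{decay}
For all small $\vr$ and all $x\in\R^3$ we have
$|v_\vr(x)|\le Ce^{-\ka|x|}$.
\end{Lem}

\begin{proof}
For $N>0$ let $\va(x)=\ka\min\{|x-y_\vr|,N\}$ and $z=e^\va u_\vr$. By
\eqref{S} and \eqref{onebump}, $\va\le\ka R_0$ on $S_\vr$. By Lemma
\ref{bound}, $|P_\vr|_\infty$ and $|u_\vr|_2$ are bounded. So Lemma
\ref{gap} gives $\|z\|\le C$, and \eqref{conj} gives $|H_0z|\le C|z|$
pointwise. Using \eqref{CZ} and the embeddings $W^{1,6}\subset L^\infty$
and $H^1\subset L^6$, we find
\[
|z|_\infty\le C|H_0z|_6\le C|z|_6\le C\|z\|\le C\,.
\]
The constants do not depend on $N$, and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2} and of Corollary
\ref{C}]
By Remark \ref{weak}, the preceding lemmas apply under the hypotheses of
either theorem. For small $\vr$, \eqref{onebump} shows that
$|u_\vr|\le\xi$ outside $\Lam_\vr$. Hence $P_\vr=g(|u_\vr|)$ on all of
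$\R^3$, and $y_\vr\in\Lam_\vr$ is a global maximum point of $|u_\vr|$.
Thus $w_\vr(x)=u_\vr(x/\vr)$ solves \eqref{D}, and
$v_\vr(x)=w_\vr(\vr x+x_\vr)$. Assertion $(i)$ follows from Lemma
\ref{bound}, and $(ii)$, with $c=\ka$, from Lemmas \ref{conc} and
\ref{decay}.

Along a subsequence as in Lemma \ref{conc}, the right-hand side of
\eqref{vn} converges pointwise to $(g(|v|)-\uc)v=H_0v$, and it is bounded
by $Ce^{-\ka|x|}$. Dominated convergence gives
$\|v_n-v\|=|H_0v_n-H_0v|_2\to0$, which is $(iii)$.

For the corollary, apply this construction to each $\Lam_j$. The
solutions are distinct because the set where the modulus of the $j$-th one
exceeds $\xi$ is a nonempty subset of $\Lam_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BX} T. Bartsch, T. Xu, Strongly localized semiclassical states
for nonlinear Dirac equations, arXiv:2006.07545.

\bibitem{CG} S. Chen, T. Gou, Higher topological type semiclassical states
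for Sobolev critical Dirac equations with degenerate potential,
arXiv:2111.06130.

\bibitem{CE} F. H. Clarke, I. Ekeland, Hamiltonian trajectories having
prescribed minimal period, Comm. Pure Appl. Math. 33 (1980), 103--116.

\bibitem{CT} J. M. Combes, L. Thomas, Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math.
Phys. 34 (1973), 251--270.

\bibitem{DF} M. del Pino, P. Felmer, Local mountain passes for semilinear
elliptic problems in unbounded domains, Calc. Var. Partial Differential
Equations 4 (1996), 121--137.

\bibitem{Ding} Y. Ding, Semi-classical ground states concentrating on the
nonlinear potential for a Dirac equation, J. Differential Equations 249
(2010), 1015--1034.

\bibitem{DLR} Y. Ding, C. Lee, B. Ruf, On semiclassical states of a
nonlinear Dirac equation, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013),
765--790.

\bibitem{DL} Y. Ding, X. Liu, Semi-classical limits of ground states of a
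nonlinear Dirac equation, J. Differential Equations 252 (2012),
4962--4987.

\bibitem{DX} Y. Ding, T. Xu, Localized concentration of semi-classical
states for nonlinear Dirac equations, Arch. Ration. Mech. Anal. 216
(2015), 415--447; arXiv:1412.6643.

\bibitem{DGPV} J. Dolbeault, D. Gontier, F. Pizzichillo, H. Van Den Bosch,
Keller and Lieb--Thirring estimates of the eigenvalues in the gap of Dirac
operators, Rev. Mat. Iberoam. 40 (2024), 649--692.

\bibitem{FW} A. Floer, A. Weinstein, Nonspreading wave packets for the
cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69
(1986), 397--408.

\bibitem{Keller} J. B. Keller, Lower bounds and isoperimetric inequalities
for eigenvalues of the Schr\"odinger equation, J. Math. Phys. 2 (1961),
262--266.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics II:
Fourier Analysis, Self-Adjointness, Academic Press, 1975.

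\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability
Properties of Functions, Princeton University Press, 1970.

\bibitem{WZ} Z.-Q. Wang, X. Zhang, An infinite sequence of localized
semiclassical bound states for nonlinear Dirac equations, Calc. Var.
Partial Differential Equations 57 (2018), no. 2.

\end{thebibliography}

\end{document}
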